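\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\cX{\mathcal{X}}
\def\cT{\mathcal{T}}
\def\cO{\mathcal{O}}
\def\fr{\mathfrak{r}}
\def\fn{\mathfrak{n}}
\def\fa{\mathfrak{a}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{The size of matrix Kloosterman sums modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
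We determine, up to a factor depending only on $n$, the largest matrix Kloosterman sum attached to two $n\times n$ matrices with any prescribed common Smith normal form, for every prime power modulus. We also give an explicit bound for arbitrary pairs in terms of elementary divisors, and the exact exponent for each rank. This sharpens results of Erd\'elyi, T\'oth and Z\'abr\'adi and of El-Baz, Lee and Str\"ombergsson.
\end{abstract}

\section{Introduction}

This paper concerns the order of magnitude of
\[
K_n(A,B;p^k)=\sum_{X\in GL_n(\Z/p^k\Z)}\psi\bigl((AX+X^{-1}B)/p^k\bigr),\qquad \psi(X)=e^{2\pi i\Tr X},
\]
where $A,B$ are $n\times n$ matrices over $\Lambda=\Z/p^k\Z$. Unless we say otherwise, $p$ is any prime and $k\ge1$. All implied constants depend on $n$ alone.

These sums enter the equidistribution of rational points on expanding horospheres \cite{ELS}. For $k=1$, Erd\'elyi and T\'oth \cite{ET} found the best exponents for invertible matrices and for arbitrary non-zero pairs. For $k>1$, Erd\'elyi, T\'oth and Z\'abr\'adi \cite{ETZ} applied stationary phase (cf.\ \cite{DF}) to reduce the problem to estimating
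\[
N^*(A,B;p^l)=\#\{X\in GL_n(\Z/p^l\Z)\mid XAX\equiv B \bmod p^l\}
\]
for $l=\lfloor k/2\rfloor$. For $n>1$ and even $k$, their main theorem gives the exponent $k(n^2-n/2)$ when $A,B$ are not both divisible by $p$, and its proof gives $3kn^2/4$ for invertible matrices. El-Baz, Lee and Str\"ombergsson \cite[Section 5]{ELS} obtained the general exponent $k(n^2-n+1)$. Once a common power of $p$ is removed, these bounds see only the reductions of $A$ and $B$ modulo $p$. We will take all elementary divisors into account, and prove matching lower bounds.

The \emph{type} of $A$ is the sequence $\lambda(A)=(\lambda_1,\dots,\lambda_n)$, $k\ge\lambda_1\ge\dots\ge\lambda_n\ge0$, for which $A$ has Smith normal form $\diag(p^{k-\lambda_i})$. Our first statement says that only pairs of almost equal types matter. In \cite[Proposition 1.1, Corollary 1.3]{ETZ} it appears with $\lfloor k/2\rfloor$ in place of $k-1$.

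\begin{pro}\label{pro:vanish}
Let $k>1$ and $K_n(A,B;p^k)\ne0$. Then $A$ and $B$ have the same Smith normal form modulo $p^{k-1}$. If $p$ is odd, then moreover $N^*(A,B;p^{k-1})\ne0$.
\end{pro}

The size of the sums turns out to be governed by a linear equation. Put
\[
s(C)=\#\{Y\in M_n(\Lambda)\mid CY+YC=0\},\qquad s(\lambda)=\max_{\lambda(C)=\lambda}s(C).
\]
To describe these numbers let
\[
h(\lambda)=\sum_{i=1}^n h_i\lambda_i,\qquad
h_i=\begin{cases}n+1-2i& i<(n+1)/2,\\ 1/2& i=(n+1)/2,\\ 0& i>(n+1)/2,\end{cases}
\]
and, for integers $r,c\ge0$,
\[
d(r,c)=\begin{cases}c^2+r^2& r\le c,\\ 2c^2+(r-c)^2& c\le r\le 2c,\\ c^2+\lfloor r^2/2\rfloor& r\ge 2c,\end{cases}
\qquad d_1(r,c)=\max\bigl(d(r,c),\,2rc+c-r\bigr).
\]
Call $\lambda$ \emph{balanced} if there is an integer $u\ge0$ with $\lambda_{n+1-i}=\max(0,u-\lambda_i)$ for all $i\le(n+1)/2$. Every type with at most $n/2$ non-zero parts is balanced, and every choice of $\lambda_1,\dots,\lambda_{\lceil n/2\rceil}$ extends to a balanced type.

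\begin{thm}\label{thm:count}
\begin{enumerate}
\item If $A$ has type $\lambda$, then $\max_BN^*(A,B;p^k)\asymp s(\lambda)$.
\item We have $s(\lambda)\ll p^{kn^2-2h(\lambda)}$. If $\lambda$ is balanced, then $s(\lambda)\ge p^{kn^2-2h(\lambda)}$.
\item The maximum of $s(C)$ over the matrices of rank $r$ modulo $p$ is $\asymp p^{k\,d(r,n-r)}$.
\end{enumerate}
\end{thm}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $A$ have type $\lambda$.
\begin{enumerate}
\item We have
\[
\max_{\lambda(B)=\lambda}|K_n(A,B;p^k)|\asymp p^{kn^2/2}\,s(\lambda)^{1/2}.
\]
\item If $\lambda$ has at most two parts equal to $1$, or at most one part equal to $0$, then the same holds with the maximum taken over all $B$.
\item For every $\lambda$ and every $B$,
\[
|K_n(A,B;p^k)|\ll p^{kn^2-h(\lambda)}.
\]
If $\lambda$ is balanced, this order of magnitude is attained for some $B$.
\item Let $0\le r\le n$. As $A$ runs over the matrices of rank $r$ modulo $p$, and $B$ over all matrices,
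\[
\max|K_n(A,B;p^k)|\asymp\begin{cases}p^{k(n^2+d(r,n-r))/2}&\text{if }k>1,\\ p^{(n^2+d_1(r,n-r))/2}&\text{if }k=1.\end{cases}
\]
\end{enumerate}
\end{thm}

The bound of \cite{ELS} corresponds to keeping only the first term $(n-1)\lambda_1$ of $h(\lambda)$. For $r\le n/2$ the exponent in (4) is $k(n^2-r(n-r))$. In this range \cite[Theorem 1.6(2)]{ETZ} leads to $k(n^2-rn/2)$ for even $k$, and \cite[Theorem 1.10]{ET} has an additional term $\binom r2$ for $k=1$. For $r\ge 2n/3$, odd $p$ and large even $k$, essentially the right exponent can already be extracted from \cite[Theorem 1.6(1)]{ETZ}.

\begin{rem}
Some restriction in (2) is necessary. For $k=1$ and $\lambda=(1,1,1,0,0)$ the maximum in (1) is $\asymp p^{17}$, while the maximum over all $B$ is $\asymp p^{18}$. For the types excluded in (2) we do not determine the maximum over all $B$ in general, but \eqref{eq:anyB} below bounds it. Nor do we give a closed formula for $s(\lambda)$ for every $\lambda$.

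The lower bounds in (4) show that two exponents printed in the arXiv version of \cite[Theorem 1.9(2)]{ETZ} are too small: the one for invertible matrices, and the general one when $n=2$ and $k$ is odd. This is why we compared with what the proof there gives for even $k$.
\end{rem}

By the Chinese remainder theorem, the sum to a modulus $q$ is a product of sums to prime power moduli in which $A$ and $B$ are multiplied by units. Hence (3) implies the following, where $\omega(q)$ is the number of primes dividing $q$.

\begin{cor}
Let the image of $A$ on $(\Z/q\Z)^n$ be isomorphic to $\bigoplus_i\Z/q_i\Z$, where $q_n\mid\dots\mid q_1$. There is a constant $C_n$, depending only on $n$, such that for every $B$
\[
|K_n(A,B;q)|\le C_n^{\omega(q)}\,q^{n^2}\prod_{i=1}^n q_i^{-h_i}.
\]
\end{cor}

Section \ref{sec:red} contains the main step. There we express both $K_n(A,B;p^k)$ and $N^*(A,B;p^k)$ exactly by sums over the same $\F_p$-algebra, and deduce Proposition \ref{pro:vanish}. Section \ref{sec:back} treats the counting problems and proves Theorem \ref{thm:count}. Section \ref{sec:prime} deals with $k=1$, and Section \ref{sec:proofs} completes the proof of Theorem \ref{thm:main}.

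The descent in Section \ref{sec:red} is modelled on Clifford theory and on Kirillov's orbit method, as used for algebra groups for instance in \cite{Andre}. Counting solutions by orbits of a centralizer extends an idea of \cite[Section 4]{ETZ}. The recursion in Section \ref{sec:prime} is in the spirit of the parabolic reductions of \cite{ET}. For exact formulas when $k=1$ and one matrix is invertible, see \cite{EST,Zel}.

\section{Reduction to prime modulus}\label{sec:red}

\subsection{Odd involutions}

Let $V=V_0\oplus V_1$ with $V_0=V_1=\Lambda^n$. The ring $R=\End(V)$ is $\Z/2$-graded: the even part $R_0$ consists of the block diagonal matrices, and the odd part $R_1$ of the block antidiagonal ones. Subrings always contain $1$. For a graded ring $Q$ put
\[
\cX(Q)=\{J\in Q_1\mid J^2=1\},\qquad \cT_J(Q)=\{W\in Q_1\mid JW+WJ=0\}.
\]
If $2$ is invertible and $J\in\cX(Q)$, then $W=[WJ/2,J]$ for $W\in\cT_J(Q)$. Hence for every graded ideal $\fa$ of $Q$
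\begin{equation}\label{eq:tangent}
\cT_J(Q)\cap\fa=[\fa_0,J].
\end{equation}

We identify the pair $(A,B)$ with $T=\sm0BA0\in R_1$, and write $K(T)$, $N^*(T)$ for the two quantities to modulus $p^k$. Let $Z(T)$ be the centralizer of $T$ in $R$, and put $\chi(x)=\psi(x/p^k)$, $e_p(x)=e^{2\pi ix/p}$. The elements of $\cX(R)$ are the matrices $\sm0X{X^{-1}}0$, so
\[
K(T)=\sum_{J\in\cX(R)}\chi(TJ),\qquad N^*(T)=\#\cX(Z(T)).
\]
Both numbers, and the types of $A$ and $B$, are invariant under conjugation of $T$ by $R_0^\times$. If $p$ is odd, \eqref{eq:tangent} gives for $J\in\cX(R)$
\begin{equation}\label{eq:detect}
\sum_{W\in\cT_J(R)}\chi(TW)=\begin{cases}p^{kn^2}&\text{if }J\in Z(T),\\0&\text{otherwise.}\end{cases}
\end{equation}

For a graded subgroup $L\subset R$ let $L^\circ=\{E\in R_1\mid\Tr(EL)=0\}$. By duality of finite abelian groups, every additive map $L_1\to\Lambda$ has the form $\Tr(E\,\cdot)$ with $E\in R_1$. Also, for $x\in R_1$ the mean of $\chi(Ex)$ over $E\in L^\circ$ is $1$ if $x\in L$, and $0$ otherwise.

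\subsection{A chain of subrings}

Let $Q$ be a graded subring of $R$ containing $pR$. Let $V^{ss}$ be the direct sum of the factors in a composition series of the graded $Q$-module $V/pV$, and let $\fr(Q)$ be its annihilator. This is the largest nilpotent graded ideal of $Q$, and it contains $pR$. The homogeneous components of a simple graded $Q$-module are simple or zero as $Q_0$-modules. Therefore the even part of $Q/\fr(Q)$ is a semisimple $\F_p$-algebra.

\begin{lem}\label{lem:chain}
For every $T\in R_1$ there are a graded subring $P\supset pR$ of $R$ and an element $T_0\in T+\fr^\circ$, where $\fr=\fr(P)$, with the following properties.
\begin{enumerate}
\item If $T'\in T+\fr^\circ$, then $Z(T')\subset P$, and all elements of $T'+P^\circ$ are conjugate under $R_0^\times$.
\item $P=Z(T_0)+\fr$.
\end{enumerate}
\end{lem}

\begin{proof}
The alternating form $\omega_T(x,y)=\Tr(T[x,y])$ vanishes on pairs of equal parity, and its radical on $R$ is $Z(T)$. It satisfies
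\begin{equation}\label{eq:cocycle}
\omega_T(xy,z)=\omega_T(x,yz)+\omega_T(y,zx).
\end{equation}
Given $Q$ as above, put $\fn=\fr(Q)$ and $Q'=\fn+\fn^\perp$, where orthogonal complements are taken in $Q$. By \eqref{eq:cocycle}, $\fn^\perp$ is a graded subring. Hence so is $Q'$, and $\fr(Q)\subset\fr(Q')$. The chain $R\supset R'\supset R''\supset\cdots$ becomes stationary at a ring $P$, and $P=\fr+\fr^\perp$. For each $Q$ in the chain we have $[Q,\fr(Q)]\subset\fr$, so every $T'\in T+\fr^\circ$ produces the same chain.

To prove (1), consider one step $Q\supset Q'$, with the form $\omega=\omega_{T'}$. Let $Z_Q$ be the radical of $\omega$ on $Q$. Then $Z_Q\subset\fn^\perp$ and $\fn^{\perp\perp}=\fn+Z_Q$, so
\begin{equation}\label{eq:perp}
(Q')^\perp=\fn^\perp\cap(\fn+Z_Q)=(\fn\cap\fn^\perp)+Z_Q.
\end{equation}
This group lies in $Q'$, and so equals $Z_{Q'}$. Going down the chain we find
\begin{equation}\label{eq:radicals}
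Z(T')\subset Z_P\subset Z(T')+\fr.
\end{equation}
Now let $T''\in T'+(Q')^\circ$. The map $x\mapsto\Tr((T''-T')x)$ on $Q$ vanishes on $Q'\supset Z_Q$ and on $Q_0$. By \eqref{eq:perp} it equals $\omega(y,\cdot)$ for an even $y\in\fn\cap\fn^\perp$. Put $g=1+y$. For $x\in Q$ we have $xg^{-1}-x\in\fn$, whence
\[
\Tr\bigl((g^{-1}T'g-T')x\bigr)=\omega(g,xg^{-1})=\omega(y,xg^{-1})=\omega(y,x).
\]
Thus $T''\in g^{-1}T'g+Q^\circ$, and in particular $g^{-1}T'g\in T+\fr^\circ$. Repeating this up the chain, from $P$ to $R$, proves (1).

For (2), note that the restriction of $\omega_T$ to $\fr^\perp$ descends to a form on $\bar P=P/\fr=\fr^\perp/(\fr\cap\fr^\perp)$. By \eqref{eq:cocycle}, $x\mapsto\omega_T(x,\cdot)$ is a derivation from $\bar P_0$ to the bimodule $\mathrm{Hom}(\bar P_1,\Lambda)$. A semisimple $\F_p$-algebra is separable, so its derivations into any bimodule are inner \cite[Chapters 10, 11]{Pierce}. Hence there is $E\in\fr^\circ$ with $\omega_T(x,z)=\Tr(E[x,z])$ for all $x,z\in\fr^\perp$. Put $T_0=T-E$. Then $\omega_{T_0}$ vanishes on $\fr^\perp\times\fr^\perp$ and on $\fr^\perp\times\fr$, so $\fr^\perp$ lies in its radical on $P$. Now \eqref{eq:radicals} for $T_0$ gives (2).
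\end{proof}

\subsection{Splitting off a matrix algebra}

Keep $P,\fr,T_0$ as above, and denote reduction modulo $\fr$ by a bar. Choose an idempotent $\pi\in R_0$ of maximal rank with $\pi T_0=T_0\pi=0$, and put $U=\pi V$. Then $\End(U)=\pi R\pi\subset Z(T_0)\subset P$. The ideal $\fr\cap\End(U)$ is nilpotent and contains $p\End(U)$, so $\bar\pi\bar P\bar\pi=\End(U/pU)$.

\begin{lem}\label{lem:split}
There is a decomposition of graded rings $\bar P=\End(U/pU)\times S$. If $x\in P$ is homogeneous and has rank at most $1$ modulo $p$, then $\bar x$ lies in the first factor.
\end{lem}

\begin{proof}
The elements $\bar x$ in question span an ideal $\fa$ containing $\bar\pi\bar P\bar\pi$. It suffices to prove equality, since an ideal with an identity element is a direct factor.

Suppose that $(1-\bar\pi)\bar x\ne0$; the case $\bar x(1-\bar\pi)\ne0$ is symmetric. Replace $x$ by $(1-\pi)x$. The graded right ideal $\bar x\bar P$ has a non-zero even part, for otherwise its square would vanish and $\bar P\bar x\bar P$ would be a nilpotent graded ideal. As $\bar P_0$ is semisimple, $\bar x\bar P$ contains a non-zero even idempotent $f$, and $\bar\pi f=0$. Then $f(1-\bar\pi)$ is a non-zero idempotent in $\bar x\bar P$, orthogonal to $\bar\pi$.

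By Lemma \ref{lem:chain}(2) it lifts to an even idempotent $\pi'\in Z(T_0)$ orthogonal to $\pi$. The rank of $\pi'$ equals its rank on $V^{ss}$, which is at most the rank of $x$ modulo $p$. So $\pi'V$ is free of rank one and lies in a single degree. Since $T_0$ is odd, $T_0\pi'=\pi'T_0=\pi'T_0\pi'=0$. Thus $\pi+\pi'$ contradicts the choice of $\pi$.
\end{proof}

\subsection{The exact formulas}

We use the convention that $K_0$ and $N^*$ equal $1$ for matrices of size $0$. The ring $S$ may be zero, in which case $\cX(S)$ is a point.

\begin{pro}\label{pro:family}
Assume that $K(T)$ or $N^*(T)$ is non-zero. Then there are an integer $0\le m\le n$, a type $\lambda^0$ with at least $m$ zeros, a graded subquotient ring $S$ of $R/pR$, a function $\Gamma$ on $\cX(S)$ invariant under conjugation by $S_0^\times$, and a family
\[
T_\ell=(A_\ell,B_\ell),\qquad \ell=(a,b,\xi)\in M_m(\F_p)\times M_m(\F_p)\times\mathrm{Hom}(S_1,\F_p),
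\]
with the following properties.
\begin{enumerate}
\item The family contains $T$, and all its members are congruent modulo $p^{k-1}$.
\item Let $\lambda^\sigma$ be obtained from $\lambda^0$ by changing $\sigma$ zeros into ones. Then $A_\ell$ has type $\lambda^{\rk a}$ and $B_\ell$ has type $\lambda^{\rk b}$.
\item $K(T_\ell)=K_m(a,b;p)\,F(\xi)$, where $\displaystyle F(\xi)=\sum_{j\in\cX(S)}\Gamma(j)e_p(\xi(j))$.
\item If $p$ is odd, then $p^{kn^2}N^*(T_\ell)=p^{m^2}N^*(a,b;p)\,G(\xi)$, where
\[
G(\xi)=\sum_{j\in\cX(S)}|\Gamma(j)|^2\sum_{w\in\cT_j(S)}e_p(\xi(w)).
\]
\end{enumerate}
\end{pro}

\begin{proof}
For each linear form $\ell\colon\bar P_1\to\F_p$ choose $T_\ell\in R_1$ with
\[
\Tr(T_\ell x)=\Tr(T_0x)+p^{k-1}\ell(\bar x)\qquad(x\in P_1).
\]
It is determined modulo $P^\circ$, hence up to conjugacy by Lemma \ref{lem:chain}. We may include $T$ and $T_0$ among the choices. As $T_\ell-T_0\in(pR)^\circ=p^{k-1}R_1$, we get (1).

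Averaging over $T_\ell+P^\circ$ gives
\begin{equation}\label{eq:K-bar}
K(T_\ell)=\sum_{J\in\cX(P)}\chi(T_\ell J)=\sum_{j\in\cX(\bar P)}\Gamma(j)e_p(\ell(j)),\qquad \Gamma(j)=\sum_{J\in D_j}\chi(T_0J),
\end{equation}
where $D_j$ is the fibre of $\cX(P)$ over $j$. Every element of $\bar P_0^\times$ lifts to an even unit of $Z(T_0)$, so $\Gamma$ is invariant under $\bar P_0^\times$.

By \eqref{eq:K-bar} and the inclusion $Z(T)\subset P$, our assumption implies that $\cX(\bar P)$ is not empty. Therefore $U_0$ and $U_1$ have the same rank $m$. Also $Z(T_0)$ contains an odd unit $\sm0XY0$. This gives $B_0Y=XA_0$, so $A_0$ and $B_0$ have the same type $\lambda^0$, which has at least $m$ zeros. Using Lemma \ref{lem:split} and bases of $U_0,U_1$, write
\[
\ell(u,z)=\Tr\bigl(\sm0ba0u\bigr)+\xi(z).
\]
The set $\cX(\End(U/pU))$ is a single orbit of the even units, so $\Gamma$ depends only on the component in $\cX(S)$. Now \eqref{eq:K-bar} becomes (3).

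If $\xi=0$ we may take $T_\ell=T_0+p^{k-1}\sm0ba0$, with the second term acting on $U$, and (2) is clear. For general $\xi$ we use
\[
p^{kn}\,\#\ker A_\ell=\sum_{v\in V_0}\ \sum_{\phi\in V_1^*}\chi(T_\ell\, v\phi),
\]
where $v\phi\in R_1$ is the product of a column and a row. Averaging over $T_\ell+P^\circ$ restricts the sum to $v\phi\in P$. By Lemma \ref{lem:split} the result does not depend on $\xi$. The type of a matrix is determined by its reduction modulo $p^{k-1}$ and the size of its kernel. This proves (2) for $A_\ell$, and the argument for $B_\ell$ is the same.

Finally let $p$ be odd. For $J_1,J_2\in D_j$ put $W=(J_1-J_2)/2\in\fr$ and $M=(J_1+J_2)/2$. Then $MW=-WM$ and $M^2=1-W^2$. Define $\sqrt{1-W^2}$ by the binomial series, which terminates. It commutes with $M$, and $J=M/\sqrt{1-W^2}$ belongs to $D_j$ and anticommutes with $W$. Conversely, any $J\in D_j$ and $W\in\cT_J(P)\cap\fr$ arise from the unique pair $J_{1,2}=J\sqrt{1-W^2}\pm W$. Replacing $2W$ by $W$, we obtain
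\begin{equation}\label{eq:midpoint}
|\Gamma(j)|^2=\sum_{J\in D_j}\ \sum_{W\in\cT_J(P)\cap\fr}\chi(T_0W).
\end{equation}
On the other hand, sum \eqref{eq:detect} over $J\in\cX(P)$ and average over $T_\ell+P^\circ$. By Lemma \ref{lem:chain}(1) this gives
\begin{equation}\label{eq:N-P}
p^{kn^2}N^*(T_\ell)=\sum_{J\in\cX(P)}\ \sum_{W\in\cT_J(P)}\chi(T_0W)e_p(\ell(\bar W)).
\end{equation}
If $\chi(T_0\,\cdot)$ is non-trivial on $\cT_J(P)\cap\fr=[\fr_0,J]$, then the inner sums in \eqref{eq:midpoint} and \eqref{eq:N-P} both vanish. Otherwise it is trivial on all of $\cT_J(P)=[P_0,J]$, by Lemma \ref{lem:chain}(2). By \eqref{eq:tangent}, $\cT_J(P)$ maps onto $\cT_{\bar J}(\bar P)$. So in both cases the inner sum in \eqref{eq:N-P} is the inner sum in \eqref{eq:midpoint} times $\sum_{w\in\cT_{\bar J}(\bar P)}e_p(\ell(w))$. Hence
\[
p^{kn^2}N^*(T_\ell)=\sum_{j\in\cX(\bar P)}|\Gamma(j)|^2\sum_{w\in\cT_j(\bar P)}e_p(\ell(w)).
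\]
This factors according to Lemma \ref{lem:split}. By \eqref{eq:detect} for $m\times m$ matrices modulo $p$, the first factor is $p^{m^2}N^*(a,b;p)$.
\end{proof}

\begin{proof}[The proof of Proposition \ref{pro:vanish}]
The pair $(A,B)$ is congruent modulo $p^{k-1}$ to $(A_0,B_0)$, and these two matrices have equal types. As $K(T)\neq0$, the function $\Gamma$ is not zero. For odd $p$ this gives $G(0)>0$, and so $N^*(T_0)>0$.
\end{proof}

\section{Technical background}\label{sec:back}

\subsection{Orbits of involutions}

\begin{lem}\label{lem:orbits}
Let $p$ be odd and let $Q$ be a graded subquotient ring of $R$. Then $\cX(Q)$ consists of $O(1)$ orbits of $Q_0^\times$, and the orbit of $J$ has $\asymp\#\cT_J(Q)$ elements. If $p>2n$, each orbit is the intersection of $\cX(Q)$ with a coset of a subgroup of $Q_1$.
\end{lem}

\begin{proof}
Every simple module of a subring of $R$ occurs in $V/pV$. So any subquotient ring of $R$, taken modulo its Jacobson radical, is a product $\prod_i M_{m_i}(\F_{q_i})$ with $\sum m_i\le2n$. In particular, the proportion of its elements that are units is at least $4^{-n}$. By \eqref{eq:tangent}, the centralizer of $J$ in $Q_0$ is a subring of index $\#\cT_J(Q)$. This gives the size of the orbit.

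Put $e=(1+J)/2$. The map $x\mapsto xe$ is injective on $Q_0$ and on $Q_1$, and $Qe=Q_0e$. Let $e'$ correspond to $J'\in\cX(Q)$, and suppose that $Qe\simeq Qe'$ as $Q$-modules. An isomorphism sends $e$ to $ge'$ with $g\in Q_0^\times$. From $Je=e$ we get $Jge'=ge'=gJ'e'$, so $Jg=gJ'$. Hence the orbit of $J$ is determined by the projective module $Qe$, that is, by the ranks of $e$ in the factors $M_{m_i}(\F_{q_i})$ of $Q$ modulo its radical. There are at most $4^n$ possibilities. For $p>2n$ these ranks are determined by the traces of $J$ in the factors, which are additive in $J$ and constant on orbits.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:count}(1)]
Every matrix of type $\lambda$ is conjugate to $AX$ for some invertible $X$, and this $X$ solves $XAX=B$ for one $B$. So it suffices to show that, if there are solutions,
\[
N^*(A,B;p^k)\asymp\max_{XAX=B}s(AX).
\]
For odd $p$ apply Lemma \ref{lem:orbits} to $Z(T)$. To compute $\cT_J(Z(T))$, conjugate so that $X=I$ and $A=B=C$. It then consists of the matrices $\sm0Y{-Y}0$ with $CY+YC=0$.

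For $p=2$ divide the solutions into $O(1)$ classes modulo $4$. If $X$ is a solution and $C=AX$, then $XU$ is a solution exactly when $UCU=C$. The map $Y\mapsto U=(I+Y)(I-Y)^{-1}$ is a bijection from $2M_n(\Z_2)$ to $I+4M_n(\Z_2)$ that preserves normalized Haar measure. It turns $UCU=C$ into $2(CY+YC)=0$. So the class of $X$ contains $\asymp s(C)$ solutions.
\end{proof}

\subsection{An inequality for partitions}

\begin{lem}\label{lem:ineq}
Let $r,c,t\ge0$ be integers, and let $c=x_1\ge x_2\ge\dots\ge0$ be a finite sequence of reals with $t+\sum_{l\ge2}x_l=r$. Then
\[
\lfloor t^2/2\rfloor+\sum_{l\ge1}x_l^2\le d(r,c).
\]
For each $r,c$, equality holds for some $t$ and some integers $x_l$.
\end{lem}

\begin{proof}
Let $\Sigma=\lfloor t^2/2\rfloor+\sum_{l\ge2}x_l^2$. Clearly $\Sigma\le r^2$. If $c\le r\le2c$, the numbers $t/2,t/2,x_2,x_3,\dots$ lie in $[0,c]$ and have sum $r$, so $\Sigma\le c^2+(r-c)^2$ by convexity. If $r\ge2c$, then $\Sigma$ is at most the integer $\lfloor t^2/2\rfloor+c(r-t)$, which is at most $r^2/2$. In the three ranges, equality holds for $(t;x)=(0;c,r)$, $(0;c,c,r-c)$ and $(r;c)$ respectively.
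\end{proof}

\subsection{Sylvester's equation modulo $p^k$}

Write $H_C(Y)=CY+YC$.

\begin{proof}[The proof of Theorem \ref{thm:count}(2)]
Let $\cO$ be the ring of integers of the maximal unramified extension of $\mathbb Q_p$. For $C\in M_n(\cO)$ let $L(C)$ be the length of the image of $H_C$ on $M_n(\cO/p^k)$. If $C$ has entries in $\Z_p$, then $s(C)=p^{kn^2-L(C)}$. Let $\nu=1$ if $p=2$, and $\nu=0$ otherwise. We prove by induction on $n$ that
\begin{equation}\label{eq:length}
L(C)\ge2h(\lambda(C))-O(\nu).
\end{equation}
This is trivial if $n=0$ or $\lambda_1=0$. Dividing by a power of $p$ and lowering $k$, we may assume that $\lambda_1=k$. Changing $C$ modulo $p^k$, we may assume that $\det C\ne0$.

If $C$ is scalar modulo $2p$, then $H_C$ is twice an invertible map. So $L(C)=n^2(k-\nu)$, and \eqref{eq:length} holds because $2h(\lambda)\le n^2k$. Suppose next that $p=2$ and that $C$ is scalar modulo $2$ but not modulo $4$. In a suitable basis $C_{n1}/2$ is a unit. With $g=\diag(1,\dots,1,2)$, the matrix $g^{-1}Cg$ again lies in $GL_n(\cO)$, and it is not scalar modulo $2$. This conjugation changes $L$ by $O(1)$. We are left with the case where $C$ is not scalar modulo $p$.

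Let $1=\delta_1\mid\dots\mid\delta_n$ be the elementary divisors of $C$. The integral matrix $C^*=\delta_nC^{-1}$ is non-zero modulo $p$. It is not scalar modulo $p$, since otherwise it would lie in $GL_n(\cO)$ and $C$ would be scalar modulo $p$. The variety of incident pairs of a line and a hyperplane in $\overline{\F}_p^{\,n}$ is irreducible. Hence there are a column $v$ and a row $\phi$ over $\cO$ such that $\phi v=0$, $\phi Cv=1$ and $\phi C^*v$ is a unit. Take the basis of $\cO^n$ consisting of $v$, a basis of $\ker\phi\cap\ker\phi C$, and $Cv$. In this basis
\[
C=\begin{pmatrix}0&*&*\\0&C'&*\\1&0&*\end{pmatrix},\qquad
H_C\begin{pmatrix}\alpha&x&z\\0&Y'&y\\0&0&0\end{pmatrix}
=\begin{pmatrix}z&*&*\\y&H_{C'}(Y')&*\\\alpha&x&*\end{pmatrix}.
\]
It follows that $L(C)\ge2(n-1)k+L(C')$.

Deleting the first row and the last column of $C$ leaves $\sm0{C'}10$. The elementary divisors of this submatrix are multiples of $\delta_1,\dots,\delta_{n-1}$. Its determinant is $\pm\det C\cdot\phi C^{-1}v$, a unit times $\delta_1\cdots\delta_{n-1}$. So they are exactly $\delta_1,\dots,\delta_{n-1}$, and $C'$ has type $(\lambda_2,\dots,\lambda_{n-1})$. Since $h(\lambda)=(n-1)\lambda_1+h(\lambda_2,\dots,\lambda_{n-1})$, we obtain \eqref{eq:length}.

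Now let $\lambda$ be balanced, and put $c_i=p^{k-\lambda_i}$, $\gamma=p^{2k-u}$. Let $C$ be the direct sum of the blocks $\sm0{c_i}{\gamma/c_i}0$ for $i\le n/2$ and, if $n$ is odd, of the $1\times1$ block $c_{(n+1)/2}=\sqrt\gamma$. This integer matrix has type $\lambda$, and each $2\times2$ block has eigenvalues $\pm\sqrt\gamma$. The map $H_C$ acts separately on the blocks $Y_{ij}$ of $Y$. On $Y_{ij}$ it is divisible by $c_{\min(i,j)}$, and its rank over $\mathbb Q$ is $2$ if $i,j\le n/2$ and $1$ otherwise. Summing these ranks with the weights $\lambda_{\min(i,j)}$ gives $L(C)\le2h(\lambda)$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:count}(3)]
By Fitting's lemma $C$ is conjugate to $C_*\oplus N$, where $C_*$ is invertible of size $t$ and $N$ is nilpotent. Every $Y$ that anticommutes with $C$ preserves this decomposition. Part (2) gives $s(C_*)\ll p^{k\lfloor t^2/2\rfloor}$.

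Let $(x_l)$ be the dual of the Jordan partition of $N$ modulo $p$, so that $x_1=n-r$. A nilpotent matrix over a field is similar to its negative. Therefore the kernel of $H_N$ modulo $p$ has the dimension of the centralizer, which is $\sum x_l^2$. Thus $s(N)\le p^{k\sum x_l^2}$, and Lemma \ref{lem:ineq} gives the upper bound.

For the lower bound take $t$ and $(x_l)$ giving equality in that lemma. Let $N$ be the corresponding Jordan matrix over $\Z$, and let $C_*=I_{\lfloor t/2\rfloor}\oplus(-I_{\lceil t/2\rceil})$. Then $\ker H_C$ has dimension $d(r,n-r)$ over $\mathbb Q$, so $s(C)\ge p^{k\,d(r,n-r)}$.
\end{proof}

\section{The sums to prime modulus}\label{sec:prime}

In this section $k=1$, and we put $\kappa(T)=p^{-n^2/2}K_n(A,B;p)$. This is symmetric in $A$ and $B$.

\begin{pro}\label{pro:prime}
Let $r+c=n$. Then
\[
\max_{\rk A=\rk B=r}|\kappa(T)|^2\asymp p^{d(r,c)},\qquad \max_{\rk A=r}|\kappa(T)|^2\asymp p^{d_1(r,c)}.
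\]
\end{pro}

\subsection{Preliminary observations}

We need two results of Erd\'elyi and T\'oth. First, by \cite[Theorem 1.8]{ET}, a pair $T_*$ of invertible $t\times t$ matrices satisfies
\begin{equation}\label{eq:ET}
|\kappa(T_*)|^2\ll p^{\lfloor t^2/2\rfloor}.
\end{equation}
Second, by \cite[Theorem 1.4]{ET}, for $\alpha\ne0$ the real numbers $k_t=K_t(\alpha I,I;p)$ satisfy
\[
k_t=p^{t-1}k_1k_{t-1}+p^{2t-2}(p^{t-1}-1)k_{t-2}.
\]
The sum of $k_1^2$ over $\alpha\ne0$ is $p^2-p-1$, so we can choose $\alpha$ with $k_1^2\ge p-1$. By induction both terms on the right have the sign of $k_1^t$, so $|k_t|\ge\frac12p^{3t-3}|k_{t-2}|$. Hence the order of magnitude in \eqref{eq:ET} is attained for all $t$ and $p$.

Suppose now that $0\ne v\in\ker B\subset V_1$. For a line $L\subset A^{-1}\langle v\rangle\subset V_0$, let $T_L$ be the pair induced by $T$ on $V_0/L\oplus V_1/\langle v\rangle$. We claim that
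\begin{equation}\label{eq:rec}
\kappa(T)=p^{-1/2}\sum_{L\subset A^{-1}\langle v\rangle}\varepsilon(L)\kappa(T_L),\qquad
\varepsilon(L)=\begin{cases}p-1&\text{if }AL=0,\\-1&\text{otherwise.}\end{cases}
\end{equation}
Indeed, group the maps $X\colon V_1\to V_0$ according to $L=\langle Xv\rangle$. In bases starting with $v$ and with a generator of $L$ we have $X=\sm xy0{X'}$, $A=\sm\alpha*z{A'}$ and $B=\sm0*0{B'}$. Then
\[
\Tr(AX+X^{-1}B)=\alpha x+yz+\Tr(A'X'+X'^{-1}B').
\]
The sum over $y$ is $p^{n-1}$ if $z=0$ and vanishes otherwise, and the sum over $x\ne0$ is $\varepsilon(L)$.

\subsection{Equal ranks, and the lower bounds}

Decompose $V$ into a part on which $T$ acts as an invertible pair $T_*$ of size $t$, and Jordan chains of homogeneous vectors. Each chain \emph{ends} with a vector of $\ker T$, which lies in $V_0$ or in $V_1$. Let $z_l$ be the number of chains of length at least $l$, and let $i$ be the greatest length. By symmetry we may assume that the number $y$ of chains of length $i$ ending in $V_0$ is at most $z_i/2$. We apply \eqref{eq:rec} to the end $v\in V_1$ of a chain of length $i$.

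In $V/\langle v\rangle$ this chain has length $i-1$ and, if $i>1$, ends in $V_0$. Let $E_l$ be the span of the ends of those chains of $V/\langle v\rangle$ that end in $V_0$ and have length at least $l$. Thus $E_1=A^{-1}\langle v\rangle$. A line in $E_l$ but not in $E_{l+1}$ is the end of a chain of length $l$ in a suitable decomposition of $V/\langle v\rangle$. So $\kappa(T_L)$ depends only on this $l$.

The space $E_i$ has dimension $y$ and lies in $\ker A$, so its lines have total weight $\sum\varepsilon(L)=p^y-1$. For $l<i$, the space $\ker A$ meets $E_l$ in a hyperplane, so the lines of $E_l$ have total weight $-1$. Consequently
\[
\kappa(T)=p^{-1/2}\bigl((p^y-1)\kappa(T')-p^y\kappa(T'')\bigr).
\]
Here $T'$ arises by removing the ends of two chains of length $i$, one of each kind, and $T''$ by removing the last two vectors of the chain of $v$. The first term is absent if $y=0$, and the second if $i=1$.

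Let $2o$ be the number of chains of odd length. Passing to $T'$ changes $o$ by $1$, and passing to $T''$ preserves it. By induction, $\kappa(T)=(-1)^{n-t+o}\beta(T)\kappa(T_*)$, where $\beta(T_*)=1$ and
\begin{equation}\label{eq:beta}
\beta(T)=p^{-1/2}\bigl((p^y-1)\beta(T')+p^y\beta(T'')\bigr)\ge0.
\end{equation}

In both passages $\frac18\sum z_l^2$ decreases by at least $(z_i-1)/2\ge y-1/2$. Hence
\[
\beta(T)^2\le4^np^{\sum(z_l/2)^2}.
\]
If $\rk A=\rk B=r$, then $z_1=2c$. Now \eqref{eq:ET} and Lemma \ref{lem:ineq}, with $x_l=z_l/2$, give $|\kappa(T)|^2\ll p^{d(r,c)}$.

Conversely, let $T=T_*\oplus(N,N)$, where $N$ is nilpotent with dual partition $(x_l)$. Then $y=x_i$, and $T'$ has the same form with $x_i$ lowered by $1$. Keeping only the first term of \eqref{eq:beta} we get
\begin{equation}\label{eq:lower}
\beta(T)^2\ge4^{-n}p^{\sum x_l^2}.
\end{equation}
Since \eqref{eq:ET} and Lemma \ref{lem:ineq} are sharp, this proves the first formula of Proposition \ref{pro:prime}.

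If $r\le c$, then $d_1(r,c)=d(r,c)$. If $r>c$, take $A=\diag(I_r,0)$ and $B=I-A$. There are $r$ chains ending in $V_1$ and $c$ ending in $V_0$, all of length $2$. Using the second term of \eqref{eq:beta} $r-c$ times, and then \eqref{eq:lower} with $x=(c,c)$, we find
\[
|\kappa(T)|^2\gg p^{(r-c)(2c-1)+2c^2}=p^{2rc+c-r}.
\]
Together with the first formula, this gives the lower bound in the second.

\subsection{The upper bound for arbitrary $B$}

Put $f=2rc+c-r$ and $g=c^2+\lfloor r^2/2\rfloor$. Lemma \ref{lem:ineq} shows that always $g\le d(r,c)$. For $c\le r\le2c$ we have $f-d(r,c)=(r-c)(3c-1-r)\ge0$, so $d_1=f$ in this range. Thus
\begin{equation}\label{eq:d1}
d_1(r,c)=r^2+c^2\quad(r\le c),\qquad d_1(r,c)=\max(f,g)\le\lfloor(r+c)^2/2\rfloor\quad(r\ge c).
\end{equation}
From this we get
\begin{align}
d_1(r,c)&\ge d_1(r,c-1)+2c-1&&(c\ge1),\label{eq:I1}\\
d_1(r,c)&\ge d_1(r-1,c)+2c-1&&(r\ge\max(c,1)).\label{eq:I2}
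\end{align}
Indeed, \eqref{eq:I1} is an equality for $r<c$, and otherwise it holds for $f$ and for $g$ separately. Likewise \eqref{eq:I2} is an equality for $r=c$. For $r>c$ it holds for $f$, and it holds for $g$ when $r\ge2c$, which is the only case where $g$ is needed.

We prove $|\kappa(T)|^2\ll p^{d_1(r,c)}$ by induction on $n$. Suppose first that $B$ is invertible. As long as $A$ is singular, apply \eqref{eq:rec} with $A$ and $B$ interchanged. There is a single line, of weight $-1$, and $B$ stays invertible. We arrive at an invertible pair of size at most $r$, and \eqref{eq:ET} gives the claim.

If $B$ is singular, \eqref{eq:rec} gives $|\kappa(T)|^2\le4p^{2c-1}\max_L|\kappa(T_L)|^2$. The first matrix of $T_L$ has rank and corank $(r,c-1)$ if $v\notin\im A$, and $(r-1,c)$ otherwise. So the claim follows from \eqref{eq:I1} and \eqref{eq:I2}, unless $r<c$ and $\ker B\subset\im A$. In that case $\rk B\ge c>n/2$. The case already treated applies to $(B,A)$, and by \eqref{eq:d1} it gives $|\kappa(T)|^2\ll p^{n^2/2}\le p^{r^2+c^2}$. This completes the proof of Proposition \ref{pro:prime}.\qed

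\section{The proofs of the bounds}\label{sec:proofs}

We will prove parts (1) and (2) of Theorem \ref{thm:main} together with the following estimate. For $A$ of type $\lambda$ and arbitrary $B$,
\begin{equation}\label{eq:anyB}
|K_n(A,B;p^k)|^2\ll p^{kn^2}\max_\mu s(\mu),
\end{equation}
where $\mu$ runs over $\lambda$ and the types obtained from it by changing zeros into ones.

\subsection{Odd primes}

Consider a family as in Proposition \ref{pro:family}. Clearly $0\le G(\xi)\le G(0)$. We claim that
\begin{equation}\label{eq:FG}
\max_\xi|F(\xi)|^2\asymp G(0).
\end{equation}
Let $M$ be the maximum of $\#\Omega\cdot|\Gamma(j)|$ over the orbits $\Omega\subset\cX(S)$, where $j\in\Omega$. Lemma \ref{lem:orbits} gives $G(0)\asymp M^2$ and $|F(\xi)|\ll M$. For a subspace $L\subset S_1$, the sum of $\Gamma$ over $\cX(S)\cap(z+L)$ is the mean of $F(\xi)e_p(-\xi(z))$ over the forms $\xi$ vanishing on $L$. If $p>2n$, we can isolate any orbit in this way, so $\max|F|\ge M$. If $p\le2n$, then $\#S=O(1)$, and $L=0$ gives $\max|F|\gg M$. This proves \eqref{eq:FG}.

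The members of the family in which both matrices have type $\lambda^\sigma$ are those with $\rk a=\rk b=\sigma$. For such $a,b$, Theorem \ref{thm:count}(1),(3) shows that the maximum of $N^*(a,b;p)$ is $\asymp p^{d(\sigma,m-\sigma)}$. Hence Propositions \ref{pro:family} and \ref{pro:prime} and \eqref{eq:FG} give, with maxima over these members,
\begin{equation}\label{eq:local}
\max|K(T_\ell)|^2\ \asymp\ p^{m^2+d(\sigma,m-\sigma)}G(0)\ \asymp\ p^{kn^2}\max N^*(T_\ell).
\end{equation}
Every pair with $K\ne0$ or $N^*\ne0$ belongs to a family. So $\max|K|^2\asymp p^{kn^2}\max N^*$, where now both maxima are over all pairs of matrices of type $\lambda$. By conjugation we may fix the first matrix to be $A$. Since $N^*\ne0$ forces equal types, Theorem \ref{thm:count}(1) gives part (1).

Now let $B$ be arbitrary with $K(T)\ne0$. Write $T=T_\ell$ and $\sigma=\rk a$, so that $\lambda=\lambda^\sigma$. By Proposition \ref{pro:prime} and \eqref{eq:FG},
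\[
|K(T)|^2\ll p^{m^2+d_1(\sigma,m-\sigma)}G(0).
\]
If $d_1(\sigma,m-\sigma)=d(\sigma,m-\sigma)$, this is $\ll p^{kn^2}s(\lambda)$ by \eqref{eq:local}. One checks directly that $d_1(r,c)=d(r,c)$ whenever $r\le c$ or $c\le1$, and hence also whenever $r\le2$. As $\lambda$ has at least $\sigma$ ones and at least $m-\sigma$ zeros, part (2) follows.

In the remaining case $\sigma>m/2$, so $d_1(\sigma,m-\sigma)\le d(m,0)$ by \eqref{eq:d1}. Then \eqref{eq:local}, with $m$ in place of $\sigma$, gives $|K(T)|^2\ll p^{kn^2}s(\lambda^m)$. This proves \eqref{eq:anyB}.

\subsection{The prime $2$}

Here bounded powers of $p$ are harmless. Put $\Phi(X)=\chi(AX+X^{-1}B)$ for $X\in GL_n(\Z_2)$. Then
\[
\Phi(XU)\overline{\Phi(XU^{-1})}=\chi\bigl((AX-X^{-1}B)(U-U^{-1})\bigr).
\]
We average this over $X$ and over $U=I+4Y$ with $Y\in M_n(\Z_2)$. We have
\[
U^2=I+8(Y+2Y^2),\qquad U-U^{-1}=8(Y-2Y^2U^{-1}),
\]
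and both brackets define isometric bijections of $M_n(\Z_2)$. So $U^2$ is uniformly distributed in $I+8M_n(\Z_2)$, and $U-U^{-1}$ in $8M_n(\Z_2)$. Let $\Phi_D$ be the mean of $\Phi$ on a class $D$ modulo $8$. We conclude that the mean of $|\Phi_D|^2$ over all classes equals the proportion of $X\in GL_n(\Lambda)$ with $8(XAX-B)=0$.

There are $O(1)$ classes $D$, and $O(1)$ matrices $B'\in M_n(\Lambda)$ with $8B'=8B$. Parseval's identity for the sum over these $B'$ therefore gives
\[
\sum_{B'}|K_n(A,B';2^k)|^2\asymp2^{2kn^2}\sum_D|\Phi_D|^2\asymp2^{kn^2}\sum_{B'}N^*(A,B';2^k).
\]
By Theorem \ref{thm:count}(1), it follows that $\max_B|K_n(A,B;2^k)|^2\asymp2^{kn^2}s(\lambda)$ for every $\lambda$. This gives part (2) and \eqref{eq:anyB}.

For part (1), take $B$ attaining this maximum and write $(A,B)=T_\ell$ with $\ell=(a,b,\xi)$. By Proposition \ref{pro:prime} there are $a',b'$, both of rank $\rk a$, with $|K_m(a',b';2)|\gg1\gg|K_m(a,b;2)|$. By Proposition \ref{pro:family}, the member $(a',b',\xi)$ consists of two matrices of type $\lambda$, and its sum is $\gg|K(T_\ell)|$.

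\subsection{The explicit bounds}

The coefficients $h_i$ are non-negative, so $h(\mu)\ge h(\lambda)$ for every $\mu$ in \eqref{eq:anyB}. The upper bound in part (3) thus follows from Theorem \ref{thm:count}(2). Its sharpness for balanced types follows from the same statement and part (1).

The rank of $A$ modulo $p$ is the number of parts of $\lambda$ equal to $k$. For $k>1$ this number is the same for every $\mu$ in \eqref{eq:anyB}. So part (4) follows from \eqref{eq:anyB}, part (1) and Theorem \ref{thm:count}(3). For $k=1$ it is Proposition \ref{pro:prime}. This completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
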